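\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath}

\title[Gaps in the K-stability of projective space]{Gaps in the K-stability of projective space and degenerate fibers of Fano fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Proj}{\operatorname{Proj}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

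\begin{document}

\begin{abstract}
We bound from below the $\beta$-invariant of every prime divisor over $\pr^n$. After
division by the anticanonical volume, the bound is a harmonic sum which is independent
of $n$ and asymptotically optimal. The six smallest values of the normalized invariant
are $0$, $1/2$, $2/3$, $3/4$, $4/5$ and $5/6$, and we determine the degenerations giving
the first five. We deduce a sharp inequality between the relative anticanonical degree of
a Fano fibration with generic fiber $\pr^n$ and the number of its degenerate fibers.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro_section}

The ground field $\Bbbk$ is algebraically closed of characteristic zero, and $n\geq 2$.
The K-stability of a Fano variety is governed by the invariants $\beta(F)$ of the prime
divisors $F$ over it \cite{li, fjt1}. Fujita \cite{fjt2} showed that plt blowups suffice
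for this test. He then used the classification of plt blowups of a smooth surface to
verify $\beta(F)\geq 0$ over $\pr^2$. We ask how small $\beta(F)$ can be over $\pr^n$, and
what its size says about $F$. The following invariants will be used.

\begin{definition}\label{F_dfn}
Let $F$ be a prime divisor over $\pr^n$ with log discrepancy $A(F)$.
\begin{enumerate}
\item
We normalize the $\beta$-invariant as
\[
\lambda(F):=\frac{\beta(F)}{(n+1)^n}
=A(F)-\frac{1}{(n+1)^n}\int_0^\infty\vol(-K_{\pr^n}-xF)\,dx.
\]
\item
Let $\gr_F$ be the associated graded ring of $\Bbbk[X_0,\dots,X_n]$ for the order of
vanishing along $F$. We grade it by the degree of forms. The initial terms of the linear
forms generate the coordinate ring of a nondegenerate subvariety of $\pr^n$. We write
$h(F)$ for its codimension.
\item
We set $\lambda_1(F):=A(F)-\max\sum_{i=0}^n\ord_F(X_i)$, the maximum being taken over all
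systems of homogeneous coordinates.
\item
The divisor $F$ is \emph{linear} if $\ord_F$ is a monomial valuation in some homogeneous
coordinates. This is equivalent to $h(F)=0$.
\end{enumerate}
\end{definition}

Since $\pr^n$ is K-polystable, $\lambda(F)\geq 0$ holds, with equality only for linear
divisors. Reduced uniform K-stability \cite{XZ, LXZ} strengthens this to an inequality
with a constant which depends on $n$ and is not explicit. Our main result gives explicit
bounds which do not involve $n$.

\begin{thm}[Main Theorem]\label{mainthm}
Let $F$ be a prime divisor over $\pr^n$ and put $h:=h(F)$.
\begin{enumerate}
\item\label{main1}
We have
\[
\lambda(F)\geq\frac12+\frac13+\cdots+\frac1{h+1}.
\]
In particular, $\lambda(F)\geq 1/2$ unless $F$ is linear.
\item\label{main2}
We have $\lambda_1(F)\leq h(h+1)\lambda(F)\leq\lambda(F)\exp(2\lambda(F)+1)$.
\item\label{main3}
If $\lambda(F)<5/6$, then there is an irreducible form $f$ of degree $d\leq 5$ such that
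\[
\gr_F\simeq\Bbbk[X_0,\dots,X_n,Y]/(f(X)),\quad\deg Y=d,
\]
and $\lambda(F)=1-1/d$.
\end{enumerate}
\end{thm}

\begin{remark}\label{main_rmk}
\begin{enumerate}
\item
The divisor $F$ is not assumed to be dreamy or of plt type.
\item
An irreducible hypersurface of degree $d$ has $\lambda=1-1/d$. Hence the six smallest
values of $\lambda$ are $0$, $1/2$, $2/3$, $3/4$, $4/5$, $5/6$ in every dimension.
\item
The bound \eqref{main1} is asymptotically optimal as $h\to\infty$, and exponential growth
in \eqref{main2} cannot be avoided (Example \ref{rnc_ex}).
\item
For $n=2$ we have $h\leq 1$, so that $\lambda(F)\geq\lambda_1(F)/2$. A conic gives
equality. This is a sharp uniform version of the K-semistability of $\pr^2$ treated in
\cite{fjt2}.
\item
Our motivation is the conjecture that all smooth Fano complete intersections other than
linear spaces and quadrics are K-stable (see \cite[Conjectures 1.1 and 1.2]{CDG} and
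\cite{XZprob}). Attacking it from the ambient space requires control of the nonlinear
divisors over $\pr^n$. We do not prove that conjecture, and the estimates here are not
strong enough to imply it.
\end{enumerate}
\end{remark}

We prove Theorem \ref{mainthm} for arbitrary degenerations of $\pr^n$ with integral
special fiber. This has a global consequence. For a Fano fibration over a curve with
K-semistable general fiber, the CM degree $-((-K_{X/C})^{\cdot n+1})$ is nonnegative
\cite{CP, XZ}; see \cite{hattori} for its minimization among birational models. For the
fiber $\pr^n$ we find the least possible contribution of a degenerate fiber.

\begin{thm}\label{family_thm}
Let $\pi\colon X\to C$ be a morphism from a normal projective variety onto a smooth
projective curve. Assume that $-K_X$ is $\Q$-Cartier and $\pi$-ample, that all fibers are
integral, and that the generic fiber is $\pr^n_{\Bbbk(C)}$. Let $s$ be the number of closed
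fibers which are not isomorphic to $\pr^n$. Then
\[
-\left((-K_{X/C})^{\cdot n+1}\right)\geq\frac{(n+1)^{n+1}}{2}\,s.
\]
Equality holds if and only if, over each local ring $\sO_{C,c}$ with uniformizer $t$, the
family is either $\pr^n$ or a hypersurface $tY=q(X_0,\dots,X_n)$ in $\pr(1^{n+1},2)$,
where $q$ is an irreducible quadratic form over $\Bbbk$.
\end{thm}

\begin{corollary}\label{three_cor}
In Theorem \ref{family_thm}, assume that $C=\pr^1$. Then
\[
\left((-K_X)^{\cdot n+1}\right)\leq\left(2-\frac s2\right)(n+1)^{n+1}.
\]
If $-K_X$ is nef and big, then at most three fibers differ from $\pr^n$.
\end{corollary}

The proofs bound the vanishing orders of bases of sections, as in \cite{FO, BJ}, by
determinants of jets. Estimates of this kind are standard in Diophantine approximation
\cite{FW, bost}. Section \ref{jet_section} sets them up at the generic point of a divisor.
In Section \ref{harmonic_section} we take jets at $h+1$ Galois conjugate points at once,
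and the harmonic sum appears. The use of general linear sections there follows an idea of
Abban and Zhuang \cite{AZ}. In Section \ref{curv_section} we exploit second derivatives.
The comparison of two lattices by means of a connection is modeled on \cite{GL}.
Section \ref{app_section} contains the proofs of the results stated above, and examples.

\section{Jets along a degeneration}\label{jet_section}

Let $\sO$ be the local ring of a smooth curve at a closed point, with uniformizer $t$ and
fraction field $K$. Let $L$ be the function field of $\pr^n_K$. By a \emph{degeneration} we
mean a valuation $v\colon L^\times\to\Z$ which extends the valuation of $\sO$, so that
$v(t)=1$, and whose residue field $\kappa$ has transcendence degree $n$ over $\Bbbk$. We
write $\sO_v$ for its valuation ring and use a bar for residues.

Take $u_1,\dots,u_n\in\sO_v$ with algebraically independent residues. The extension
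$\sO[u]_{(t)}\subset\sO_v$ is unramified. Therefore the derivations
$D_i:=\partial/\partial u_i$ of $L/K$ preserve $\sO_v$, and
\begin{equation}\label{bounded}
v(D_ig)\geq v(g)\quad\text{for all }g\in L.
\end{equation}
The induced derivations of $\kappa$ have common kernel $\Bbbk$. The lattice
$\Lambda:=\bigoplus\sO_v\,du_i\subset\Omega_{L/K}$ does not depend on $u$.

\begin{definition}\label{v_dfn}
Fix homogeneous coordinates $X_0,\dots,X_n$ over $K$ and put $x_i:=X_i/X_0$. Let
$P_m\subset K[x]$ be the space of polynomials of degree at most $m$. We set
\[
N_m:=\binom{m+n}{n},\qquad E_m:=\frac{mN_m}{n+1}=N_0+N_1+\cdots+N_{m-1}.
\]
Thus $E_m$ is the sum of the exponents of one variable over all monomials in $P_m$.
\begin{enumerate}
\item
Let $J:=(D_jx_i)_{i,j}$ and $a:=v(\det J)$.
\item
Let $w_m$ be the supremum of $\sum_iv(g_i)-v(\det(g_1,\dots,g_{N_m}))$ over all bases
$(g_i)$ of $P_m$, where the determinant is taken with respect to the monomials.
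\item
We set $\lambda_m(v):=a-w_m/E_m$ and $\lambda(v):=\liminf_{m\to\infty}\lambda_m(v)$.
\item
We set $\sL_m:=P_m\cap\sO_v$ and $\gr_v:=\bigoplus_m\sL_m/t\sL_m$.
\end{enumerate}
\end{definition}

Suppose that we pass to coordinates $X'=UX$, and put $\rho:=v(X'_0/X_0)$. Then both $a$ and
$w_m/E_m$ increase by $v(\det U)-(n+1)\rho$. Hence $\lambda_m(v)$ is independent of the
coordinates. So is the graded ring $\bigoplus_m\sL_m$, up to isomorphism.

Let $M/L$ be a finite extension with an extension of $v$, again denoted by $v$. A
$K$-linear map $\varphi\colon P_m\to M$ is \emph{bounded} if $v(\varphi(g))\geq v(g)$ for
all $g$.

\begin{lemma}\label{det_lem}
For bounded maps $\varphi_1,\dots,\varphi_{N_m}$, we have
\[
w_m\leq v\left(\det\left(\varphi_j(x^\gamma)\right)_{|\gamma|\leq m,\,j}\right).
\]
\end{lemma}

\begin{proof}
For any basis $(g_i)$ we have $v(\det(\varphi_j(g_i)))\geq\sum_iv(g_i)$, and
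$\det(\varphi_j(g_i))=\det(g_1,\dots,g_{N_m})\cdot\det(\varphi_j(x^\gamma))$.
\end{proof}

Bounded maps come from the Taylor homomorphism
\[
T\colon L\to L[[y_1,\dots,y_n]],\qquad
T(g):=\sum_\alpha\frac{D^\alpha g}{\alpha!}\,y^\alpha .
\]
By \eqref{bounded}, each coefficient of $T$ is bounded. This remains true after a linear
change of $y$ with integral coefficients. We regard elements of $P_m\otimes_KM$ as
polynomials in new variables $\xi_1,\dots,\xi_n$. The $M$-linear extension of $T$ is the
substitution $\xi=T(x)$, where
\begin{equation}\label{Phi}
T(x)=x+J\cdot\Phi(y),\qquad\Phi(y)=y+(\text{terms of degree}\geq 2).
\end{equation}
The affine substitution $\xi\mapsto x+J\xi$ has determinant $(\det J)^{E_m}$ on
$P_m\otimes_KL$. Lemma \ref{det_lem} therefore gives
\begin{equation}\label{minor}
\lambda_m(v)\geq-\frac{v(\Delta)}{E_m}
\end{equation}
for every maximal minor $\Delta$ of the matrix of coefficients of the series
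$\Phi^\gamma$, $|\gamma|\leq m$. The minor of the monomials $y^\gamma$ with
$|\gamma|\leq m$ equals $1$. Thus $\lambda_m(v)\geq 0$. In particular $w_m$ is finite, so
$\sL_m$ is a free $\sO$-module of rank $N_m$, and any basis of it attains $w_m$.

Choose a basis of $\sL_1$ as new homogeneous coordinates. We call such coordinates
\emph{adapted}. They remain adapted under $\GL_{n+1}(\Bbbk)$. In adapted coordinates:
\begin{itemize}
\item
$x_i\in\sO_v$, and $1,\bar x_1,\dots,\bar x_n$ are linearly independent over $\Bbbk$;
\item
$w_1=0$, so that $\lambda_1(v)=a$;
\item
the center $W\subset\pr^n_\Bbbk$ of $v$ on the special fiber of $\pr^n_\sO$ is a
nondegenerate subvariety with generic point $\bar x$.
\end{itemize}
The coordinate ring of $W$ is the subring of $\gr_v$ generated in degree one. We write
$h(v)$ for the codimension of $W$ in $\pr^n_\Bbbk$. Note that $h(v)\leq n-1$ and that
$\bar J$ has rank $n-h(v)$. If $h(v)=0$, then $v$ is the valuation of the special fiber of
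$\pr^n_\sO$, and $\lambda_m(v)=0$ for all $m$.

\begin{example}\label{hyp_ex}
Let $f$ be an irreducible form of degree $d$ over $\Bbbk$, and let $v$ be the order of
vanishing along the subvariety $t=f=0$ of $\pr^n_\sO$. Then
\[
\bigoplus_m\sL_m\simeq\sO[X_0,\dots,X_n,Y]/(tY-f).
\]
Indeed, $t$ is a prime element of the ring on the right, and it defines $v$. We have $a=1$
and $w_m=\sum_{1\leq j\leq m/d}N_{m-jd}$. Hence $\lambda_m(v)$ converges to $1-1/d$.
\end{example}

\section{The harmonic bound}\label{harmonic_section}

\begin{thm}\label{harm_thm}
For every degeneration $v$ with $h:=h(v)$, we have
\[
\lambda(v)\geq\frac12+\frac13+\cdots+\frac1{h+1}.
\]
\end{thm}

\begin{proof}
We may assume that $h\geq 1$. A general $h$-plane $\Pi$ meets $W$ transversally, in points
which span $\Pi$ (see \cite[Lecture 18]{harris}). Project from a hyperplane of $\Pi$ which
avoids these points. This gives a finite morphism $W\to\pr^{n-h}$ whose geometric generic
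fiber spans an $h$-plane. Take adapted coordinates $x=(z,x')$ such that
$z=(x_1,\dots,x_{n-h})$ gives this projection. The residues of $z$ are algebraically
independent, so we may choose $u=(z,u')$. We write $y=(y'',y')$ and $\xi=(\xi'',\xi')$
accordingly. Then $T(z)=z+y''$.

Put $J':=\partial x'/\partial u'$. We have $v(\det J')=a$. Since $\bar x'$ is algebraic over
$\Bbbk(\bar z)$, all entries of $J'$ are divisible by $t$. Thus the elementary divisors
$t^{e_1},\dots,t^{e_h}$ of $J'$ satisfy
\begin{equation}\label{elem}
e_j\geq 1,\qquad e_1+\cdots+e_h=a.
\end{equation}

Let $M$ be the Galois closure of $L/K(z)$. Extend $v$ to $M$, with valuation ring $\sO_M$.
Its residue field is Galois over $\Bbbk(\bar z)$, and the decomposition group surjects onto
the Galois group of this extension \cite[Chapter I, \S7]{serre}. The conjugates of
$\bar x'$ over $\Bbbk(\bar z)$ are the points of the geometric generic fiber above. So there
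are $\sigma_0,\dots,\sigma_h\in\operatorname{Gal}(M/K(z))$ which preserve $v$, such that the
points $\sigma_i(x')\in\sO_M^h$ have affinely independent reductions.

Let $B_0,\dots,B_h\in\sO_M[\xi']$ be the affine functions with
$B_i(\sigma_j(x'))=\delta_{ij}$, and put $Z:=\xi''-z$. The products
\[
B^\alpha Z^\delta\qquad
(\alpha\in\Z_{\geq 0}^{h+1},\ \delta\in\Z_{\geq 0}^{n-h},\ |\alpha|+|\delta|=m)
\]
form an $\sO_M$-basis of the polynomials of degree at most $m$. We may use them in place of
the monomials in Lemma \ref{det_lem}.

Let $T_i$ be the substitution $\xi=\sigma_i(T(x))$, where $\sigma_i$ acts on coefficients.
The coefficients of $T_i$ are bounded maps on $P_m$. We have $T_i(Z)=y''$, and $T_i(B_i)$
has constant term $1$. For each $i$ we make a change of $y'$ by an element of
$\GL_h(\sO_M)$, after which
\begin{equation}\label{lead}
\left(T_i(B_j)\right)_{j\neq i}\equiv U_i\cdot\left(t^{e_1}y'_1,\dots,t^{e_h}y'_h\right)
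\mod (y'')+(y')^2
\end{equation}
for some $U_i\in\GL_h(\sO_M)$.

We now divide the basis into blocks. The element $B^\alpha Z^\delta$ belongs to the block
$(\delta,p,i)$, where $p:=\max_j\alpha_j$ and $i$ is the first index with $\alpha_i=p$. Let
$\ell_j$ $(j\neq i)$ be the components of $\bar U_i\cdot y'$. They are independent linear
forms over the residue field of $M$. Let $V_{p,i}$ be the span of the products
\[
\prod_{j\neq i}\ell_j^{\alpha_j}\quad\text{with }\alpha_j<p\text{ for }j<i
\text{ and }\alpha_j\leq p\text{ for }j>i.
\]
Fix a monomial order on the variables $y'$, and let $I_{p,i}\subset\Z_{\geq 0}^h$ be the
set of leading exponents of the graded space $V_{p,i}$. This space is stable under
differentiation. Hence $I_{p,i}$ is stable under decreasing any positive entry by one.

Let $\Sigma_m$ be the set of quadruples $(\delta,p,i,\gamma)$ with $\gamma\in I_{p,i}$ and
$|\delta|+p+|\gamma|=m$. To such a quadruple we attach the coefficient of
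$y''^{\delta}y'^{\gamma}$ in $T_i$. Each block receives as many bounded maps as it has basis
elements. In particular $|\Sigma_m|=N_m$.

\begin{claim}\label{block_claim}
The determinant of these maps on the basis $(B^\alpha Z^\delta)$ has valuation
$\sum_{\Sigma_m}(e_1\gamma_1+\cdots+e_h\gamma_h)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{block_claim}]
Assume that the map attached to $(\delta,p,i,\gamma)$ does not vanish on
$B^\alpha Z^{\delta'}$. Then $|\delta'|<|\delta|$ or $\delta'=\delta$. In the second case
\eqref{lead} gives $|\alpha|-\alpha_i\leq|\gamma|$, that is, $\alpha_i\geq p$. So either
$\max\alpha>p$, or $\max\alpha=p$ and the maximum is first attained at an index $\leq i$.
Therefore the matrix is block triangular, when the blocks are ordered by increasing
$|\delta|$, then by decreasing $p$, then by increasing $i$.

In a diagonal block, divide the column of $\gamma$ by
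$t^{e_1\gamma_1+\cdots+e_h\gamma_h}$. By \eqref{lead} the result is integral. Its reduction
is the matrix of the coefficients, at the leading exponents, of a basis of a graded piece
of $V_{p,i}$. Such a matrix is invertible.
\end{proof}

\begin{claim}\label{mean_claim}
\begin{enumerate}
\item\label{mean1}
For each $j$ we have $\sum_{\Sigma_m}\gamma_j\leq E_m$.
\item\label{mean2}
We have
\[
\lim_{m\to\infty}\frac1{E_m}\sum_{\Sigma_m}|\gamma|=h+1-\sum_{k=1}^{h+1}\frac1k.
\]
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim \ref{mean_claim}]
Subtracting $l$ from $\gamma_j$ maps the elements of $\Sigma_m$ with $\gamma_j\geq l$
injectively into $\Sigma_{m-l}$. Summing over $l\geq 1$ gives \eqref{mean1}.

Counting block by block, $\sum_{\Sigma_m}|\gamma|$ is the sum of $|\alpha|-\max\alpha$ over
the basis $(B^\alpha Z^\delta)$. The sum of $|\alpha|$ is $(h+1)E_m$. For $k$ given indices,
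the number of basis elements whose exponents at all these indices are at least $l$ is
$N_{m-kl}$, which we read as zero if $kl>m$. The quotient $\sum_{l\geq 1}N_{m-kl}/E_m$ tends
to $1/k$. By inclusion and exclusion, the sum of $\max\alpha$ divided by $E_m$ tends to
\[
\sum_{k=1}^{h+1}\frac{(-1)^{k-1}}{k}\binom{h+1}{k}=\sum_{k=1}^{h+1}\frac1k .\qedhere
\]
\end{proof}

By Lemma \ref{det_lem}, Claim \ref{block_claim}, Claim \ref{mean_claim} \eqref{mean1} and
\eqref{elem},
\[
w_m\leq\sum_{j=1}^h(e_j-1)\sum_{\Sigma_m}\gamma_j+\sum_{\Sigma_m}|\gamma|
\leq(a-h)E_m+\sum_{\Sigma_m}|\gamma|.
\]
The theorem now follows from Claim \ref{mean_claim} \eqref{mean2}.
\end{proof}

\section{Second derivatives}\label{curv_section}

We keep adapted coordinates. Put $\Gamma_i:=J^{-1}D_iJ$, and let $b$ be the least
nonnegative integer such that all the matrices $t^b\Gamma_i$ have entries in $\sO_v$.

\begin{proposition}\label{b_prop}
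For every $m\geq 1$ we have $\lambda_m(v)\geq b/2$.
\end{proposition}

\begin{proof}
We may assume that $b>0$. The quadratic part of the map $\Phi$ in \eqref{Phi} is
$\frac12\sum_iy_i\Gamma_iy$. Multiply it by $t^b$ and let $\Psi$ be the reduction. The
$j$-th column $J^{-1}D_iD_jx$ of $\Gamma_i$ is symmetric in $i$ and $j$, so $\Psi\neq 0$.
The trace of $\Gamma_i$ is $D_i(\det J)/\det J$, which lies in $\sO_v$ by \eqref{bounded}.
So $\Psi$ has divergence zero.

If $\Psi(y)$ were always proportional to $y$, then $\Psi(y)=\ell(y)y$ for a nonzero linear
form $\ell$, and the divergence would be $(n+1)\ell$. Hence some vector and its image under
$\Psi$ are independent. After conjugating $\Phi$ by an element of $\GL_n(\sO_v)$, we may
assume that the coefficient $c$ of $y_1^2$ in the second component of $\Phi$ has
$v(c)=-b$. The inequality \eqref{minor} remains valid after this conjugation.

For $|\gamma|\leq m$, write $\gamma_1=2j+\varepsilon$ with $\varepsilon\in\{0,1\}$, and set
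\[
\gamma^*:=(2\gamma_2+\varepsilon,\ j,\ \gamma_3,\dots,\gamma_n).
\]
These exponents are distinct. Let $\Delta$ be the minor of the monomials $y^{\gamma^*}$.
Give $y_1$ weight $2$, give $y_2$ weight $4$, and give the other variables weight $3$. The
parts of lowest weight of the components of $\Phi$ are
\[
\Phi_0:=(y_1,\ y_2+cy_1^2,\ y_3,\dots,y_n).
\]
Since $\gamma$ and $\gamma^*$ have the same weight, the matrix defining $\Delta$ is block
triangular, and $\Delta$ equals the corresponding minor of $\Phi_0$.

To compute the latter, replace $\xi^\gamma$ by
\[
(\xi_2-c\xi_1^2)^j\,\xi_1^\varepsilon\,\xi_2^{\gamma_2}\cdots\xi_n^{\gamma_n}.
\]
This change of basis is triangular for the degree in $\xi_1$, with diagonal entries
$(-c)^j$. Under $\xi=\Phi_0$, the new basis element becomes $c^{\gamma_2}y^{\gamma^*}$ plus
terms of higher degree in $y_2$. Hence $\Delta=\pm c^{\,r}$, where
\[
r=\sum_{|\gamma|\leq m}\left(\gamma_2-\left\lfloor\frac{\gamma_1}{2}\right\rfloor\right)
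\geq\frac{E_m}{2}.
\]
The assertion follows from \eqref{minor}.
\end{proof}

\begin{lemma}\label{lattice_lem}
With $h:=h(v)$, we have $\lambda_1(v)\leq b\,h(h+1)/2$.
\end{lemma}

\begin{proof}
Put $\Lambda_0:=\bigoplus\sO_v\,dx_i\subset\Lambda$. Take a basis $\omega_1,\dots,\omega_n$
of $\Lambda$ and integers $0\leq e_1\leq\cdots\leq e_n$ such that the forms
$\eta_j:=t^{e_j}\omega_j$ are a basis of $\Lambda_0$. Then $\sum_je_j=a=\lambda_1(v)$ and
$e_1=\cdots=e_{n-h}=0$. It suffices to show that $e_{j+1}\leq e_j+b$ for all $j$.

Let $\nabla_i$ act on $\Omega_{L/K}$ by applying $D_i$ to the coefficients in the basis
$dx$. It preserves $\Lambda_0$. Since $\nabla_i(du)=-\Gamma_i\,du$, we have
$\nabla_i\Lambda\subset t^{-b}\Lambda$. Assume that $e_{j+1}>e_j+b$. For $l>j$ we get
$\nabla_i\eta_l\in\Lambda_0\cap t^{e_j+1}\Lambda$. Thus the span of
$\eta_{j+1},\dots,\eta_n$ in $\Lambda_0/t\Lambda_0=\kappa^n$ is stable under all the $D_i$.
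Its basis in reduced echelon form is therefore defined over $\Bbbk$.

It follows that a nonzero $\Bbbk$-linear combination of the $dx_i$ lies in $t\Lambda$. The
same combination of the $\bar x_i$ is then a constant. This is impossible in adapted
coordinates.
\end{proof}

\begin{thm}\label{v_thm}
Let $v$ be a degeneration and put $h:=h(v)$.
\begin{enumerate}
\item\label{v1}
We have $\lambda_1(v)\leq h(h+1)\lambda(v)\leq\lambda(v)\exp(2\lambda(v)+1)$.
\item\label{v2}
If $\lambda(v)<5/6$, then in suitable coordinates $v$ is the degeneration of
Example \ref{hyp_ex} with $d\leq 5$.
\end{enumerate}
\end{thm}

\begin{proof}
The first inequality in \eqref{v1} combines Proposition \ref{b_prop} and
Lemma \ref{lattice_lem}. Since $\sum_{k=1}^{h+1}1/k>\log(h+1)+1/2$, Theorem \ref{harm_thm}
gives $h+1<\exp(\lambda(v)+1/2)$. This proves the second.

Assume that $\lambda(v)<5/6$. Then $h\leq 1$ by Theorem \ref{harm_thm}. The case $h=0$ is
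Example \ref{hyp_ex} with $d=1$, after multiplying one coordinate by $t$.

Let $h=1$. Then the positive integer $a=\lambda_1(v)$ is at most $2\lambda(v)<2$, so $a=1$.
Since $v(t)=1$, the number $a$ is the discrepancy of $v$ over the regular scheme
$\pr^n_\sO$. The center $W$ has codimension two in this scheme, and is given by $t=f=0$
for an irreducible form $f$. Blow up the generic point of $W$. The result is regular, and
its exceptional divisor $E$ has discrepancy one. Every other divisor with center $W$ is
centered on a proper subvariety of $E$, and so has discrepancy at least two. Thus
$v=\ord_E$. Finally, $1-1/d<5/6$ gives $d\leq 5$.
\end{proof}

\section{Applications}\label{app_section}

\subsection{Prime divisors over projective space}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $\sO:=\Bbbk[t]_{(t)}$, and define $v$ on $\Bbbk(\pr^n)(t)$ by
\[
v\Bigl(\sum_jg_jt^j\Bigr):=\min_j\left(\ord_F(g_j)+j\right).
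\]
This is a degeneration. Choose coordinates over $\Bbbk$ with $\ord_F(X_0)=0$. Let $\varpi$
be a uniformizer of $\ord_F$. We may take $u_1=\varpi/t$, and let $u_2,\dots,u_n$ lift a
transcendence basis of $\Bbbk(F)$. The Jacobian of $x$ with respect to
$(\varpi,u_2,\dots,u_n)$ has order $A(F)-1$ along $F$. Hence $a=A(F)$.

Let $(g_i)$ be a $\Bbbk$-basis of $H^0(\pr^n,\sO_{\pr^n}(m))$ compatible with the filtration
by $\ord_F$. The elements $t^{-\ord_F(g_i)}g_i$ form a basis of $\sL_m$. Therefore
$\gr_v\simeq\gr_F$ and $w_m=\sum_i\ord_F(g_i)$. It follows that $h(v)=h(F)$ and
$\lambda_1(v)=\lambda_1(F)$. The averages $w_m/(mN_m)$ converge to
$\int_0^\infty\vol(H-xF)\,dx$, where $H$ is a hyperplane (see \cite{FO, BJ}). So
$\lambda(v)=\lambda(F)$. Now apply Theorems \ref{harm_thm} and \ref{v_thm} and
Example \ref{hyp_ex}.
\end{proof}

\begin{example}\label{rnc_ex}
Let $F$ be the exceptional divisor of the blowup of a rational normal curve in $\pr^n$,
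with $n$ large. Then $h(F)=\lambda_1(F)=A(F)=n-1$. The normal bundle of the curve is
$\sO_{\pr^1}(n+2)^{\oplus(n-1)}$. Passing from vanishing order $j$ to $j+1$ thus imposes at
most $\binom{j+n-2}{n-2}(mn-j(n+2)+1)$ conditions on forms of degree $m$, provided that
$j(n+2)\leq mn$. For $0\leq x\leq n/(n+2)$ we obtain
\[
\vol(H-xF)\geq 1-n^2x^{n-1}+(n-1)(n+2)x^n\geq 1-n^2(1-x)x^{n-1}.
\]
Put $\mu:=\log n+\log\log n$ and integrate over $[0,1-\mu/n]$. This gives
\[
\int_0^\infty\vol(H-xF)\,dx\geq 1-\frac\mu n-(1+\mu)e^{-\mu}=1-\frac{\mu+O(1)}{n}.
\]
Hence $\lambda(F)\leq\log n+\log\log n+O(1)$. The lower bound of
Theorem \ref{mainthm} \eqref{main1} is $\log n+O(1)$, so its ratio to $\lambda(F)$ tends to
one. Moreover $\lambda_1(F)=\exp((1+o(1))\lambda(F))$.
\end{example}

\subsection{Fano fibrations}

\begin{proof}[Proof of Theorem \ref{family_thm}]
Fix coordinates on the generic fiber. For a closed point $c\in C$, let $v_c$ be the order of
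vanishing along the integral fiber $X_c$. It is a degeneration. Denote its invariants by
$a_c$, $w_{m,c}$ and $\sL_{m,c}$. Outside a finite set of points $c$, we have
$a_c=w_{m,c}=0$ for all $m$.

Let $l$ be sufficiently large and divisible, and put $m:=l(n+1)$. A section of $-lK_{X/C}$
on the generic fiber has the form $g\cdot(dx_1\wedge\cdots\wedge dx_n)^{-l}$ with
$g\in P_m$. It is regular along $X_c$ if and only if $v_c(g)\geq la_c$. So the stalk of
$\pi_*\sO_X(-lK_{X/C})$ at $c$ is $t^{la_c}\sL_{m,c}$. In particular, over $\sO_{C,c}$ the
family is $\Proj\bigoplus_m\sL_{m,c}$. Since $E_m=lN_m$, we also get
\[
\deg\pi_*\sO_X(-lK_{X/C})=\sum_c\left(w_{m,c}-la_cN_m\right)=-lN_m\sum_c\lambda_m(v_c).
\]
By Riemann--Roch and relative Serre vanishing, the left-hand side equals
$((-K_{X/C})^{\cdot n+1})\,l^{n+1}/(n+1)!+O(l^n)$. Consequently
\[
-\frac{\left((-K_{X/C})^{\cdot n+1}\right)}{(n+1)^{n+1}}
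=\lim_{l\to\infty}\sum_c\lambda_m(v_c)\geq\sum_c\lambda(v_c).
\]
If $X_c\not\simeq\pr^n$, then $h(v_c)\geq 1$, and $\lambda(v_c)\geq 1/2$ by
Theorem \ref{harm_thm}. This proves the inequality.

If equality holds, then every $\lambda(v_c)$ is $0$ or $1/2$. Theorem \ref{v_thm}
\eqref{v2} and Example \ref{hyp_ex} give the stated local models. Conversely, the special
fiber of $tY=q$ is singular at $(0:\cdots:0:1)$, so it is counted by $s$. It contributes
exactly $1/2$ to the limit above, by Example \ref{hyp_ex}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{three_cor}]
The divisor $-K_X$ is linearly equivalent to the sum of $-K_{X/\pr^1}$ and two fibers. Thus
\[
\left((-K_X)^{\cdot n+1}\right)=\left((-K_{X/\pr^1})^{\cdot n+1}\right)+2(n+1)^{n+1},
\]
and Theorem \ref{family_thm} gives the inequality. If $-K_X$ is nef and big, then the
left-hand side is positive, so $s\leq 3$.
\end{proof}

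\begin{example}
Equality in Theorem \ref{family_thm} occurs for all $n$, $C$ and $s$. In $\pr^n\times C$,
blow up a smooth quadric hypersurface in each of $s$ fibers. The strict transforms of
these fibers have normal bundle $\sO_{\pr^n}(-2)$. Contracting them gives a family with $s$
degenerate fibers, each with local model $tY=q$.
\end{example}

\end{document}
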